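\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}

\title{A short proof of real-rootedness for the Ehrhart\\ $h^*$-polynomials of all $(132,213)$-avoiding permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutations of $\{1,\ldots,d\}$ avoiding $132$ and $213$ span a lattice polytope $P_d$. De Castro showed that its $h^*$-polynomial $H_d(t)$ has only real negative zeros for $d\le1000$, by a computer certificate, and for $d\ge2^{62}$, by asymptotic estimates, and conjectured the same for all $d$. We give a short elementary proof for all $d$. The Ehrhart polynomial of $P_d$ is a positive combination of products of linear factors. After a change of variable, the generating function of one product outweighs all the others together on a long segment of the imaginary axis, and its rotation along this segment forces enough sign changes of $H_d$. This covers every $d\ge9$, and the six remaining nonconstant polynomials are checked directly.
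\end{abstract}

\medskip
\noindent\textbf{Keywords.} Ehrhart series; pattern-avoiding polytopes; real zeros; score sequences.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05A15, 52B20, 26C10.

\section{Introduction}

A common way to prove that an Ehrhart numerator is real-rooted is to write it as a nonnegative combination of polynomials with a common interlacer. This requires control of every coefficient in the combination, which can be hard when the coefficients are alternating sums. For the polytopes considered here it is easier to bound the values of the Ehrhart series, and a single inequality then locates all the zeros.

A permutation \emph{avoids} a pattern if none of its subsequences is order-isomorphic to the pattern. Let $P_d\subset\R^d$ be the convex hull of the permutations $(x_1,\ldots,x_d)$ of $\{1,\ldots,d\}$ that avoid both $132$ and $213$. It is one of the pattern-avoiding polytopes of Davis and Sagan, who asked which of them have unimodal $h^*$-polynomials \cite[Question~3.13]{DS}. Its $h^*$-polynomial $H_d(t)$ has degree at most $d-1$ and is determined by
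\[
 \sum_{m\ge0}|mP_d\cap\Z^d|\,t^m=\frac{H_d(t)}{(1-t)^d}.
\]
We have $H_1=H_2=1$, and Table~\ref{tab:H} lists the next six cases.

\begin{table}[ht]
\centering
\caption{The polynomials $H_d(t)=\sum_jh_jt^j$ for $3\le d\le8$, computed in Section~\ref{sec:small}. The last column is rounded down.}
\label{tab:H}
\small
\begin{tabular}{@{}clc@{}}
\toprule
$d$ & $(h_0,\ldots,h_{d-1})$ & $\min_j h_j^2/(h_{j-1}h_{j+1})$\\
\midrule
3 & $(1,2,1)$ & $4.00$\\
4 & $(1,12,18,1)$ & $8.00$\\
5 & $(1,54,236,106,3)$ & $9.73$\\
6 & $(1,241,2529,3438,696,7)$ & $6.71$\\
7 & $(1,1104,25167,76516,46171,4684,21)$ & $5.03$\\
8 & $(1,5294,243814,1433006,1886394,593083,32651,61)$ & $4.18$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Main result}

De Castro proved that the zeros of $H_d(t)$ are real and negative when $d\le1000$ or $d\ge2^{62}$ \cite[Theorems~3 and~4]{dC}, and left the intermediate range as a conjecture \cite[Section~10]{dC}. The following statement contains both theorems and the conjecture.

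\begin{theorem}\label{thm:main}
For every $d\ge1$, the polynomial $H_d(t)$ has only real negative zeros. They are simple unless $d=3$.
\end{theorem}

Section~\ref{sec:catalan} finishes the proof for $d\ge9$, and Section~\ref{sec:small} treats $d\le8$. No result of \cite{dC} is assumed. We quote three standard facts, each stated where it is used: reciprocity for the generating function of a polynomial, Stanley's nonnegativity theorem, and Kurtz's coefficient test.

The proof starts from a formula $|mP_d\cap\Z^d|=F_d(2m)$, in which $F_d(y)$ is a positive combination of polynomials with all zeros in $(-1,0)$. Although the polytope involves only even $y$, we sum $F_d(y)z^y$ over all integers $y\ge0$. The real part of this rational function at $z=\ii\tau$ has the sign of $H_d(-\tau^2)$. On the imaginary axis the contributions of the summands of $F_d$ do not vanish, and their absolute values can be compared factor by factor. One summand dominates as soon as it accounts for somewhat more than half of the single number $F_d(1)$.

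\subsection*{Related work}

The proof in \cite{dC} expands $H_d(t)$ in refined Eulerian polynomials, enlarges their compatible cone, and verifies $d-2$ inequalities for the coordinates in each dimension. The verification uses a table of $500500$ integers in the finite range, and Cauchy estimates together with local estimates for Bernoulli sums in the eventual range. None of these steps is needed here.

We share with \cite{dC} the description of $P_d$ by inequalities, which is credited there to Tamayo Jim\'enez, and the formula for the Ehrhart polynomial. Our dominant summand is also, after a change of variables, the product used for comparison in \cite[Section~9]{dC}. De Castro derives the Ehrhart formula from equivariant Ehrhart theory. We obtain it by adapting the cyclic-shift argument for tournament score sequences of Claesson, Dukes, Frankl\'in, and Stef\'ansson \cite{CDFS}; see also Bassan, Donderwinkel, and Kolesnik \cite{BDK}.

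Lemma~\ref{lem:zeros} is known. The insertion of a linear factor appears in Br\"and\'en \cite[Lemma~4.4]{Br}, and Torres states both the interlacing and the monotonicity \cite[Lemmas~4.2 and~4.4]{To}. We include the short proof. Torres also obtains real zeros from the oscillation of a dominant term, for products of a polytope with many segments, using pole expansions and separate tail estimates. Reading the zeros of an even part from the argument along the imaginary axis is the idea behind the classical Hermite--Biehler theorem. Our contribution is the comparison in Lemma~\ref{lem:compare}, the criterion that follows from it, and the verification of that criterion.

\subsection*{Organization of the paper}

Section~\ref{sec:count} computes the Ehrhart polynomial. Section~\ref{sec:compare} compares its summands, and Section~\ref{sec:criterion} reduces real-rootedness to one inequality. Section~\ref{sec:catalan} proves this inequality for $d\ge9$, Section~\ref{sec:small} handles the initial cases, and Section~\ref{sec:conclusion} concludes.

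\section{Pattern avoidance, excursions, and the Ehrhart polynomial}\label{sec:count}

The aim of this section is to express the Ehrhart polynomial as a positive combination of explicit products. We first encode lattice points by sequences that can be concatenated and rotated. For an even integer $y\ge0$, a \emph{$y$-excursion} of length $n$ is a vector $e\in\Z^n$ that satisfies, with $s_k=e_1+\cdots+e_k$,
\begin{equation}\label{eq:exc}
 s_n=0,\qquad s_k\ge0\quad\text{and}\quad e_{k+1}\ge e_k-y\qquad(1\le k<n).
\end{equation}

\begin{lemma}\label{lem:model}
The lattice points of $mP_d$ are in bijection with the $2m$-excursions of length $d$.
\end{lemma}

\begin{proof}
The argument is that of \cite[Section~2]{dC} in other coordinates. If a permutation avoids $213$ and $132$, the entries to the left of $d$ increase and are larger than all entries to its right. By induction, it splits into increasing blocks, each lying above the next. Conversely, every permutation of this form avoids both patterns. On a block $p<i\le p'$ we have $x_i=d+i-p-p'$, and the substitution $e_i=d+1-i-x_i$ gives $e_i=p+p'+1-2i$. The avoiding permutations thus become the concatenations of arithmetic progressions with difference $-2$ and sum zero.

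These vectors lie in the set $X\subset\R^d$ defined by \eqref{eq:exc} with $n=d$ and $y=2$. This set is bounded, since $e_k\ge-2(k-1)$ and $s_d=0$. If $s_k=0$ at a point of $X$, where $1\le k<d$, then $e_k\le0\le e_{k+1}$. So the two inequalities with index $k$ are never both equalities. A vertex of $X$ needs $d-1$ equalities, hence one for each $k$, and is therefore one of the concatenations above. Thus $X$ is the image of $P_d$, and $e_i=m(d+1-i)-x_i$ is the required bijection.
\end{proof}

Let $\varphi$ be Euler's totient function. For $n\ge1$ put
\[
 p_n(y)=\binom{ny+n-1}{n-1}=\prod_{q=1}^{n-1}\Bigl(1+\frac{ny}q\Bigr),
 \qquad
 N_n(y)=\frac1n\sum_{h\mid n}\varphi(h)\,p_{n/h}(y),
\]
and define polynomials $F_d(y)$ by
\begin{equation}\label{eq:rec}
 F_0=1,\qquad dF_d=\sum_{n=1}^dN_nF_{d-n}\quad(d\ge1).
\end{equation}

\begin{proposition}\label{prop:ehrhart}
For $d\ge1$ and $m\ge0$, we have $|mP_d\cap\Z^d|=F_d(2m)$.
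\end{proposition}

\begin{proof}
Fix $y=2m$. A nonempty excursion has a nonnegative first entry and a nonpositive last entry, so a concatenation of excursions is an excursion. Call a nonempty excursion \emph{irreducible} if $s_k>0$ for $1\le k<n$. Let $E(u)$ and $I(u)$ count all excursions, including the empty one, and irreducible excursions by length. Cutting at the zeros of $s_k$ gives $E=1/(1-I)$.

Let $W_n$ count the $n$-periodic integer sequences $(e_i)_{i\in\Z}$ with $e_1+\cdots+e_n=0$ and $e_{i+1}\ge e_i-y$ for all $i$. The partial sums of such a sequence are periodic, and cutting wherever they attain their minimum splits it into irreducible excursions. The sequence is specified, freely and uniquely, by the piece containing the index $1$, the position of that index in the piece, and the excursion that follows the piece and completes a period. Hence $W(u)=\sum_{n\ge1}W_nu^n$ equals $uI'E$, and
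\[
 uE'=uI'E^2=WE.
\]
By \eqref{eq:rec} and Lemma~\ref{lem:model}, it remains to show that $W_n=N_n(y)$.

The gaps $g_i=e_{i+1}-e_i+y$, $1\le i\le n$, are nonnegative integers with sum $ny$. Given the gaps, the condition $e_1+\cdots+e_n=0$ reads $ne_1=\sum_iig_i-yn(n+1)/2$. Since $y$ is even, it has an integer solution $e_1$ exactly when $n$ divides $\sum_iig_i$. Averaging over the $n$th roots of unity, grouped by their order $h$, gives
\[
 W_n=\frac1n\sum_{\omega^n=1}[x^{ny}]\prod_{i=1}^n\frac1{1-\omega^ix}
 =\frac1n\sum_{h\mid n}\varphi(h)\,[x^{ny}](1-x^h)^{-n/h}=N_n(y).\qedhere
\]
\end{proof}

Let $\cQ_d$ be the set of products $p_{n_1}\cdots p_{n_r}$ with $n_1+\cdots+n_r\le d$. Induction in \eqref{eq:rec} shows that $F_d$ is a nonnegative combination of members of $\cQ_d$, and the term $N_d$ contributes $p_d/d^2$. Moreover $p_n(0)=N_n(0)=1$, so $F_d(0)=1$. We may therefore write
\begin{equation}\label{eq:decomp}
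 d^2F_d=p_d+\sum_{Q\in\cQ_d}w_QQ,\qquad w_Q\ge0,\qquad\sum_{Q}w_Q=d^2-1.
\end{equation}

\section{A comparison on the imaginary axis}\label{sec:compare}

For a polynomial $Q$, let $f_Q(z)$ be the rational function $\sum_{y\ge0}Q(y)z^y$. We want to bound $f_Q$ in terms of $f_{p_d}$ for every $Q\in\cQ_d$. The first lemma describes how the zeros of $f_Q$ move with those of $Q$.

\begin{lemma}\label{lem:zeros}
Let $Q(y)=\prod_{i=1}^k(1+y/a_i)$ with $k\ge0$ and all $a_i\in(0,1)$. Then
\begin{equation}\label{eq:factor}
 f_Q(z)=\frac{\prod_{j=1}^k(1+b_jz)}{(1-z)^{k+1}},\qquad b_1>\cdots>b_k>0.
\end{equation}
Each $b_j=b_j(Q)$ increases when one $a_i$ is lowered within $(0,1)$, and also when $Q$ is multiplied by a further factor $1+y/a$ with $a\in(0,1)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:factor} holds for $k=0$. Assume it for $Q$, and let $\widetilde Q=(1+y/a)Q$. Then $f_{\widetilde Q}=f_Q+zf_Q'/a$, and its numerator over $(1-z)^{k+2}$ has constant term $1$ and degree at most $k+1$. At $z=-1/b$ with $b>0$, the quotient $zf_Q'/f_Q$ equals
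\[
 \psi(b)=\sum_{j=1}^k\frac{b_j}{b_j-b}-\frac{k+1}{1+b}.
\]
The points $b_j$ cut $(0,\infty)$ into $k+1$ intervals, and $\psi$ is strictly increasing on each. It starts at $\psi(0)=-1$, jumps from $+\infty$ to $-\infty$ at each $b_j$, and tends to $0$ at infinity. So $\psi(b)=-a$ has exactly one solution in each interval, and these solutions are the numbers $b_j(\widetilde Q)$. The $j$th largest exceeds $b_j$ for $j\le k$, and all of them increase when $a$ decreases. Since any factor may be inserted last, the lemma follows.
\end{proof}

Lemma~\ref{lem:zeros} applies to every $Q\in\cQ_d$. The zeros of such a $Q$ are symmetric about $-1/2$, so $Q(-1-y)=(-1)^kQ(y)$ with $k=\deg Q$. The reciprocity formula $f_Q(1/z)=-\sum_{y\ge1}Q(-y)z^y$, valid for every polynomial \cite[Proposition~4.2.3]{St}, gives $f_Q(1/z)=(-1)^{k+1}zf_Q(z)$. Consequently
\begin{equation}\label{eq:sym}
 \{b_1(Q),\ldots,b_k(Q)\}\ \text{is closed under}\ b\mapsto1/b\qquad(Q\in\cQ_d).
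\end{equation}

\begin{lemma}\label{lem:compare}
Let $d\ge2$ and $B=b_1(p_d)$. For all $Q\in\cQ_d$ and $\tau>0$,
\[
 (B-B^{-1})\,|f_Q(\ii\tau)|\le\bigl(Q(1)-1+\tau+\tau^{-1}\bigr)\,|f_{p_d}(\ii\tau)|.
\]
\end{lemma}

\begin{proof}
Write the zeros of $Q=p_{n_1}\cdots p_{n_r}$ as $-a_i$ with $a_1\le\cdots\le a_k$; here $k\le d-1$. The polynomial $p_n$ has at most $nx$ zeros in $[-x,0]$, so $Q$ has at most $dx$. Taking $x=a_i$ gives $a_i\ge i/d$. We can therefore pass from $Q$ to $p_d$ by lowering each $a_i$ to $i/d$ and inserting the missing factors. By Lemma~\ref{lem:zeros}, $b_j(Q)\le b_j(p_d)$ for $j\le k$. Put $\beta_j(Q)=\max\{b_j(Q)-b_j(Q)^{-1},0\}$ for $j\le k$, and $\beta_j(Q)=0$ for $j>k$. Then $\beta_j(Q)\le\beta_j(p_d)$ for all $j$.

Let $T=\tau+\tau^{-1}$. By \eqref{eq:sym}, we may pair $b$ with $1/b$ in \eqref{eq:factor}, and
\[
 \frac{|1+\ii b\tau|^2\,|1+\ii\tau/b|^2}{|1-\ii\tau|^4}=1+\frac{(b-1/b)^2}{T^2}.
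\]
An unpaired value $b=1$ contributes $|1+\ii\tau|/|1-\ii\tau|=1$. Thus $(1+\tau^2)|f_Q(\ii\tau)|^2=\prod_j(1+\beta_j(Q)^2/T^2)$, and
\[
 \frac{|f_Q(\ii\tau)|^2}{|f_{p_d}(\ii\tau)|^2}
 =\prod_{j\ge1}\frac{T^2+\beta_j(Q)^2}{T^2+\beta_j(p_d)^2}
 \le\frac{T^2+\beta_1(Q)^2}{T^2+(B-B^{-1})^2}.
\]
Hence $(B-B^{-1})|f_Q(\ii\tau)|\le(T+\beta_1(Q))|f_{p_d}(\ii\tau)|$. Finally, the coefficient of $z$ in \eqref{eq:factor} is $Q(1)=k+1+\sum_jb_j$, so $\beta_1(Q)\le Q(1)-1$.
\end{proof}

\section{A criterion for real-rootedness}\label{sec:criterion}

The bound in Lemma~\ref{lem:compare} depends on $Q$ only through $Q(1)$, so it can be summed over \eqref{eq:decomp} without knowing the individual weights. To state the result, set
\[
 \lambda_d=p_d(1)=\frac12\binom{2d}d,\qquad
 \mu_d=p_d(2)=\frac13\binom{3d}d,\qquad
 \varepsilon_d=\frac{\mu_d}{\lambda_d^2},\qquad
 R_d=\frac{d^2F_d(1)}{\lambda_d}.
\]

\begin{proposition}\label{prop:criterion}
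Let $d\ge3$. If
\begin{equation}\label{eq:criterion}
 R_d+(d^2+2)\,\varepsilon_d<2,
\end{equation}
then the zeros of $H_d(t)$ are real, simple, and negative.
\end{proposition}

\begin{proof}
We drop the subscripts of $\lambda,\mu,\varepsilon,R$. By \eqref{eq:decomp} we have $R\ge1$, so $\varepsilon<1/11$.

We first estimate the numbers $B_j=b_j(p_d)$. Let $B=B_1$ and $S=d+\sum_{j\ge2}B_j$. By \eqref{eq:factor},
\[
 f_{p_d}(z)=1+\lambda z+\mu z^2+\cdots=(1+Bz)(1+Sz+\cdots),
\]
where the last series has nonnegative coefficients. So $\lambda=B+S$ and $\mu\ge BS$. The coefficient of $z^2$ in $\log f_{p_d}$ gives $\lambda^2-2\mu=\sum_jB_j^2-d\le B\lambda$, that is, $B\ge(1-2\varepsilon)\lambda$. Put $\tau_*=\lambda/\mu=1/(\varepsilon\lambda)\le1$. Since $B\ge1$ by \eqref{eq:sym}, we have $B^{-1}\le1\le\varepsilon\lambda$. Therefore
\begin{equation}\label{eq:BS}
 B-B^{-1}\ge(1-3\varepsilon)\lambda,\qquad S\tau_*\le\frac\lambda B<\frac{11}9<\frac\pi2.
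\end{equation}

Next let $\tau_*\le\tau\le1/\tau_*$, so that $\tau+\tau^{-1}\le1+\varepsilon\lambda$. Lemma~\ref{lem:compare}, \eqref{eq:decomp}, and \eqref{eq:BS} give
\begin{equation}\label{eq:dominate}
 \left|\frac{d^2f_{F_d}(\ii\tau)}{f_{p_d}(\ii\tau)}-1\right|
 \le\sum_Qw_Q\frac{Q(1)+\varepsilon\lambda}{(1-3\varepsilon)\lambda}
 =\frac{R-1+(d^2-1)\varepsilon}{1-3\varepsilon}<1,
\end{equation}
the last inequality being \eqref{eq:criterion}.

We now follow the argument of $f_{p_d}(\ii\tau)$, which is the continuous increasing function
\[
 A(\tau)=d\arctan\tau+\sum_{j=1}^{d-1}\arctan(B_j\tau).
\]
By \eqref{eq:BS}, $A(\tau_*)<\pi/2+S\tau_*<\pi$. By \eqref{eq:sym}, $A(\tau)+A(1/\tau)=(2d-1)\pi/2$, so $A(1/\tau_*)>(d-2)\pi$. There are thus points $\tau_1<\cdots<\tau_{d-2}$ in $[\tau_*,1/\tau_*]$ with $A(\tau_j)=j\pi$. The number $f_{p_d}(\ii\tau_j)$ is real with sign $(-1)^j$, and \eqref{eq:dominate} shows that $\operatorname{Re}f_{F_d}(\ii\tau_j)$ has the same sign.

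By Proposition~\ref{prop:ehrhart}, the even part of $f_{F_d}(z)$ is $H_d(z^2)/(1-z^2)^d$. Hence
\[
 \operatorname{Re}f_{F_d}(\ii\tau)=\frac{H_d(-\tau^2)}{(1+\tau^2)^d}.
\]
Since $H_d(0)=1$, the values of $H_d$ at $0,-\tau_1^2,\ldots,-\tau_{d-2}^2$ alternate in sign. Each of the $d-2$ intervals between these points contains an odd number of zeros, counted with multiplicity. As $\deg H_d\le d-1$, each contains exactly one. At most one zero remains, and it must be real and simple. By Stanley's theorem, the $h^*$-polynomial of a lattice polytope has nonnegative coefficients \cite[Theorem~3.12]{BR}, so this zero is negative as well.
\end{proof}

\section{A Catalan majorant and the range $d\ge9$}\label{sec:catalan}

The quantity $\varepsilon_d$ decays exponentially, so \eqref{eq:criterion} mainly asks for an upper bound on $F_d(1)$. We obtain one by comparing \eqref{eq:rec} with the series
\[
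 s=\sqrt{1-4u}=1-\sum_{n\ge1}c_nu^n,\qquad c_n=\frac1{2n-1}\binom{2n}n,
\]
in which $c_n$ is twice a Catalan number. The definitions give the following initial values.
\begin{equation}\label{eq:values}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
 n&1&2&3&4&5&6&7&8&9\\\hline
 c_n&2&2&4&10&28&84&264&858&2860\\
 N_n(1)&1&2&4&10&26&80&246&810&2704\\
 F_n(1)&1&\frac32&\frac52&\frac{39}8&\frac{83}8&\frac{403}{16}&\frac{1041}{16}&\frac{23147}{128}&\frac{67203}{128}
\end{array}
\end{equation}

\begin{lemma}\label{lem:R}
For $d\ge4$, we have $R_d\le\dfrac{6d^2}{(2d-1)(2d-3)}$.
\end{lemma}

\begin{proof}
We first show that $N_n(1)\le c_n$. By \eqref{eq:values} we may assume $n\ge8$. Put $M=\binom{2n}n$. Then $(n-1)^2(2n-1)^2\le M$: for $n=8$ this reads $11025\le12870$, and each later step multiplies the left side by less than $2$ and the right side by more than $3$. For a divisor $h\ge2$ of $n$, we have $\binom{2n/h}{n/h}\le M^{1/h}\le\sqrt M$. Hence
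\[
 N_n(1)=\frac1{2n}\sum_{h\mid n}\varphi(h)\binom{2n/h}{n/h}
 \le\frac{M+(n-1)\sqrt M}{2n}\le\frac M{2n-1}=c_n.
\]
As $N_1(1)=1$, the series $\sum_{n\ge1}N_n(1)u^n$ is bounded coefficientwise by $1-u-s$.

Now consider
\[
 U=\sum_{n\ge0}U_nu^n=s^3+7u-\tfrac92u^2-\tfrac32u^3
 =1+u+\tfrac32u^2+\tfrac52u^3+6u^4+\cdots.
\]
By \eqref{eq:values}, $F_n(1)\le U_n$ for $n\le4$. Using $s^2=1-4u$ and $(s^3)'=-6s$, we find
\[
 uU'-(1-u-s)U=-s\bigl(1-6u+\tfrac{17}2u^2+\tfrac32u^3\bigr)+(\text{a polynomial of degree }4).
\]
Since $c_n/c_{n-1}=(4n-6)/n$, the coefficient of $u^n$ on the right, for $n\ge5$, is
\[
 c_n-6c_{n-1}+\tfrac{17}2c_{n-2}+\tfrac32c_{n-3}
 =\frac{7n^3-123n^2+836n-1680}{2n(n-1)(n-2)}\,c_{n-3}.
\]
This is positive, because the cubic equals $300$ at $n=5$ and its derivative has no real zero. Thus $nU_n\ge\sum_{k=1}^nN_k(1)U_{n-k}$ for $n\ge5$, and induction in \eqref{eq:rec} gives $F_n(1)\le U_n$ for all $n$. For $d\ge4$, the binomial theorem gives $U_d=[u^d]s^3=6\lambda_d/((2d-1)(2d-3))$.
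\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge9$]
By Proposition~\ref{prop:criterion}, it suffices to check \eqref{eq:criterion}. For $d=9$ we use \eqref{eq:values}, and for $d=10$ we use Lemma~\ref{lem:R}:
\begin{align*}
 R_9&=\frac{81\cdot67203}{128\cdot24310}<\frac74,&
 83\,\varepsilon_9&=\frac{83\cdot1562275}{24310^2}<\frac14,\\
 R_{10}&\le\frac{600}{323}<\frac{15}8,&
 102\,\varepsilon_{10}&=\frac{102\cdot10015005}{92378^2}<\frac18.
\end{align*}
The bounds $15/8$ and $1/8$ persist for all $d\ge10$. Indeed, the bound of Lemma~\ref{lem:R} decreases with $d$, and so does $(d^2+2)\varepsilon_d$, because
\[
 \frac{\varepsilon_{d+1}}{\varepsilon_d}
 =\frac{3(3d+1)(3d+2)(d+1)}{8(2d+1)^3}<\frac{27(d+1)}{32(2d+1)}<\frac12.\qedhere
\]
\end{proof}

\section{The initial dimensions}\label{sec:small}

It remains to compute and inspect the six polynomials of Table~\ref{tab:H}. Proposition~\ref{prop:ehrhart} and the reciprocity formula of Section~\ref{sec:compare} give their coefficients from either end:
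\begin{align*}
 h_j&=\sum_{m=0}^j(-1)^{j-m}\binom d{j-m}F_d(2m),\\
 h_{d-1-j}&=(-1)^{d-1}\sum_{m=0}^j(-1)^{j-m}\binom d{j-m}F_d(-2m-2).
\end{align*}
For $d\le8$ only $j\le3$ is needed. Table~\ref{tab:F} records the required values, obtained from \eqref{eq:rec}. As a check, the rows of Table~\ref{tab:H} with $d\le6$ agree with \cite[Table~1]{dC}, and every row sums to the known normalized volume $2^{d-1}d^{d-3}$ \cite[Theorem~1]{dC}.

\begin{table}[ht]
\centering
\caption{Values of $F_d(y)$. In addition, $F_d(0)=1$.}
\label{tab:F}
\small
\begin{tabular}{@{}crrrrrrr@{}}
\toprule
$d$ & $y=-8$ & $-6$ & $-4$ & $-2$ & $2$ & $4$ & $6$\\
\midrule
3 & $25$ & $13$ & $5$ & $1$ & $5$ & $13$ & $25$\\
4 & $-249$ & $-94$ & $-22$ & $-1$ & $16$ & $76$ & $213$\\
5 & $2929$ & $811$ & $121$ & $3$ & $59$ & $521$ & $2131$\\
6 & $-38165$ & $-7761$ & $-738$ & $-7$ & $247$ & $3996$ & $23729$\\
7 & $532629$ & $79547$ & $4831$ & $21$ & $1111$ & $32923$ & $283681$\\
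8 & $-7813814$ & $-856487$ & $-33139$ & $-61$ & $5302$ & $286202$ & $3574222$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\le8$]
We have $H_1=H_2=1$ and $H_3=(1+t)^2$. Kurtz \cite{Ku} proved that a polynomial $\sum_{j=0}^nh_jt^j$ of degree $n\ge2$ with positive coefficients has only real simple zeros if $h_j^2>4h_{j-1}h_{j+1}$ for $0<j<n$. The last column of Table~\ref{tab:H} shows that this applies for $4\le d\le8$. The zeros are negative because the coefficients are positive.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} closes the range $1001\le d<2^{62}$. By Newton's inequalities, the coefficients of $H_d(t)$ are log-concave and unimodal for every $d$, which answers the question of Davis and Sagan for the patterns $132$ and $213$. The method uses little about the polytope beyond the positivity of the decomposition \eqref{eq:decomp} and its values at $y=0$ and $y=1$. It does not determine the signs of the refined Eulerian coordinates studied in \cite{dC}.

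\end{document}
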